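# The sharp coupling threshold for integrality of ferronematic interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Dipasquale and Stroffolini showed that the magnetic energy of critical points of a planar ferronematic functional concentrates on a rectifiable 1-varifold. Dipasquale and Tonegawa proved that its density is an integer multiple of an explicit constant when the coupling satisfies $\sqrt2\beta>1$, and asked what happens otherwise. We prove that this statement holds if and only if $\sqrt2\beta\ge 1/3$. In this range we also prove equipartition of energy and show that the interface is a locally finite network, even at the point defects. The proof combines a new divergence identity for the anisotropic Ginzburg–Landau system with a recurrence argument for blow-up limits.

## 1. Introduction

### 1.1 Setting and known results

Let $\Omega\subset\mathbb R^2$ be bounded, simply connected and of class $C^2$, and let $\beta>0$. For a field $Q$ of symmetric traceless $2\times2$ matrices and a vector field $M$, set
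$$\mathcal F_\varepsilon(Q,M)=\int_\Omega \tfrac12|\nabla Q|^2+\tfrac\varepsilon2|\nabla M|^2+\varepsilon^{-2}f_\varepsilon(Q,M),$$
$$f_\varepsilon=\tfrac14(1-|Q|^2)^2+\tfrac\varepsilon4(1-|M|^2)^2-\varepsilon\beta\, QM\cdot M+\mathrm{const},\qquad \min f_\varepsilon=0 .$$
Critical points solve
$$\begin{aligned}\varepsilon^2\Delta Q&=(|Q|^2-1)Q-\varepsilon\beta\big(M\otimes M-\tfrac12|M|^2I\big),\\ \varepsilon^2\Delta M&=(|M|^2-1)M-2\beta QM.\end{aligned}\tag{1}$$

We call a sequence of solutions $(Q_\varepsilon,M_\varepsilon)$, $\varepsilon\to0$, *admissible* if it satisfies the hypotheses of [CDS2]:

- $\varepsilon^{-2}\int_\Omega f_\varepsilon\le C$;
- $Q_\varepsilon=\sqrt2(\mathbf n_b\otimes\mathbf n_b-I/2)$ on $\partial\Omega$, for a fixed $C^1$ unit vector field $\mathbf n_b$;
- on $\partial\Omega$, either $M_\varepsilon=(1+\sqrt2\beta)^{1/2}\mathbf n_b$ or $\partial_\nu M_\varepsilon=0$.

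The function $V(Q,M)=\varepsilon^{-1}\big(f_\varepsilon(Q,M)-\min f_\varepsilon(Q,\cdot)\big)$ does not depend on $\varepsilon$. Put
$$\nu_\varepsilon=\tfrac\varepsilon2|\nabla M_\varepsilon|^2+\varepsilon^{-2}f_\varepsilon(Q_\varepsilon,M_\varepsilon),\qquad \zeta_\varepsilon=\varepsilon^{-1}V(Q_\varepsilon,M_\varepsilon).$$

Canevari, Dipasquale and Stroffolini [CDS1, CDS2] proved the following for admissible sequences, after passing to a subsequence. We always assume that this has been done.

**(K1)** The fields are uniformly bounded, and $\nu_\varepsilon\rightharpoonup\nu_\star$, $\zeta_\varepsilon\rightharpoonup\zeta_\star$ as measures. The energy density divided by $|\log\varepsilon|$ converges to a measure $\mu_\star$ with finite support. Let $\Omega'=\Omega\setminus\operatorname{spt}\mu_\star$. For every $q<\infty$, $Q_\varepsilon\to Q_\star$ in $W^{1,q}_{\rm loc}(\Omega')$ and $M_\varepsilon\to M_\star$ in $L^q(\Omega)$. Here $Q_\star$ is a smooth harmonic map from $\Omega'$ to $\{|Q|=1\}$, and $V(Q_\star,M_\star)=0$. Moreover, $\||Q_\varepsilon|-1\|_{L^2}=O(\varepsilon)$ and $\varepsilon^{-2}f_\varepsilon-\zeta_\varepsilon\to0$ in $L^1_{\rm loc}(\Omega')$.

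**(K2)** The set $\mathfrak S_\star=\operatorname{spt}\nu_\star\cap\Omega'$ is rectifiable, $\zeta_\star=\mathfrak v_\star\mathcal H^1\llcorner\mathfrak S_\star$ in $\Omega$, and $\nu_\star\le C\zeta_\star$ in $\Omega'$. Near $\mathcal H^1$-almost every one of its points, $\mathfrak S_\star$ is a single segment with constant positive density. Also $M_\varepsilon\to M_\star$ locally uniformly in $\Omega'\setminus\mathfrak S_\star$.

**(K3)** The varifold $\mathbb V_\star$ with weight $\zeta_\star$ satisfies $\delta\mathbb V_\star(X)=-\frac12\sum_j\nabla_{a_j}\mathbb W_\star\cdot X(a_j)$. Here the $a_j$ are the points of $\operatorname{spt}\mu_\star\cap\Omega$, and $\mathbb W_\star$ is their renormalised energy.

Define
$$\sigma_\beta=\tfrac{\sqrt2}{3}(1+\sqrt2\beta)^{3/2}.$$
In [CDS2] it is suggested that the varifold should be integral for $\sqrt2\beta\ge1$. The best result so far is due to Dipasquale and Tonegawa [DT]: $\mathfrak v_\star/\sigma_\beta$ is integer-valued if $\sqrt2\beta>1$. In that range the component of $M_\varepsilon$ transverse to the director decays quickly, and the problem reduces to the scalar Allen–Cahn theory. They ask whether integrality fails for $\sqrt2\beta\le1$, or below some smaller threshold.

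The general theory of planar Allen–Cahn systems, due to Bethuel [B], gives neither integrality nor equipartition. Bethuel, Liu and Oliver-Bonafoux [BLO] showed that equipartition can fail for such systems.

### 1.2 New results

**Theorem 1.** Let $\sqrt2\beta\ge1/3$. Every admissible sequence has the following properties.

1. At $\mathcal H^1$-almost every point of $\mathfrak S_\star$ we have $\mathfrak v_\star=N\sigma_\beta$ with $N$ a positive integer. The integer $N$ is odd exactly where $M_\star$ changes sign across $\mathfrak S_\star$.
2. Equipartition holds: $\nu_\star=2\zeta_\star$ in $\Omega'$.
3. Near every $x_0\in\Omega$, the varifold $\mathbb V_\star$ is a finite, possibly empty, sum of segments issuing from $x_0$, with unit directions $\mathbf e_i$ and densities $N_i\sigma_\beta$. The vector $2\sigma_\beta\sum_i N_i\mathbf e_i$ equals $\nabla_{a_j}\mathbb W_\star$ if $x_0=a_j$, and vanishes otherwise.

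**Theorem 2.** Let $0<\sqrt2\beta<1/3$, and put
$$\kappa=\Big(\frac{4\sqrt2\beta}{1+\sqrt2\beta}\Big)^{1/2},\qquad \lambda_\beta=\frac{\kappa(3-\kappa^2)}2\in(0,1).$$

1. On the unit disc there are two admissible sequences with the same boundary conditions for which $\mathfrak S_\star$ is a diameter. One has $\mathfrak v_\star=\lambda_\beta\sigma_\beta$ and the other has $\mathfrak v_\star=\sigma_\beta$.
2. There are sequences of periodic solutions of (1) which, in a strip, concentrate on one line with constant density $\mathfrak v_\star$ and satisfy $\nu_\star\ne2\zeta_\star$. The densities so obtained accumulate at $\lambda_\beta\sigma_\beta$ strictly from above.

Thus $\mathbb V_\star/\sigma_\beta$ is integral for all admissible sequences if and only if $\sqrt2\beta\ge1/3$. Below the threshold, $\lambda_\beta$ is irrational for all but countably many $\beta$, and then no other normalising constant works either.

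The periodic examples do not satisfy the boundary conditions. They show that the local form of our result, Theorem 3 below, fails for every smaller $\beta$ and every normalising constant.

The threshold is the classical Ising–Bloch transition for one-dimensional domain walls; see [WB]. The difficulty is to show that no two-dimensional microstructure along the interface appears before this transition. For $\sqrt2\beta<1$ the blow-up system has bounded entire solutions with nonzero transverse component, so the scalar reduction is unavailable.

Section 3 proves a Liouville theorem for this system. Section 4 shows that it applies to typical blow-up limits. Section 5 counts the resulting walls on slices, in the spirit of Hutchinson and Tonegawa [HT]. Sections 6 and 7 prove the theorems.

## 2. Normalisation and the local statement

Set
$$\gamma=\sqrt2\beta,\quad a=\sqrt{1+\gamma},\quad \kappa=\frac{2\sqrt\gamma}{a},\quad \delta=\frac{\sqrt2\,\varepsilon}{a},\quad \Lambda=\frac{a^3}{\sqrt2},\quad\sigma=\frac43 .$$
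Then $\sigma_\beta=\Lambda\sigma/2$, and $\gamma\ge1/3$ is equivalent to $\kappa\ge1$.

For maps $U=(u,v)$ of the variable $y=(t,s)$, define
$$W(U)=\tfrac12(1-|U|^2)^2+\tfrac{\kappa^2}2v^2,\qquad e=\tfrac12|\nabla U|^2+W(U),\qquad T_{ij}=\partial_iU\cdot\partial_jU-e\,\delta_{ij}.$$
We have $|T_{ij}|\le e$ and $T_{11}+T_{22}=-2W$. The tensor $T$ is divergence free when
$$\Delta U=\nabla W(U).\tag{2}$$

The *wells* are $\pm p$, where $p=(1,0)$, and $d(U)$ denotes the distance to the nearer well. A *wall* is a solution of the form $(\tanh(y\cdot n-c),0)$ with $|n|=1$. Its energy per unit length is $\sigma$.

Call a sequence of solutions of (1) in an open set *tame* if the following hold locally:

- the fields are uniformly bounded, $\nu_\varepsilon\rightharpoonup\nu_\star$ and $\zeta_\varepsilon\rightharpoonup\zeta_\star$;
- $Q_\varepsilon$ converges uniformly and in $H^1$ to a smooth harmonic map $Q_\star$ into $\{|Q|=1\}$;
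- $\||Q_\varepsilon|-1\|_{L^2}=O(\varepsilon)$ and $\varepsilon^{-2}f_\varepsilon-\zeta_\varepsilon\to0$ in $L^1$.

Call $x_0\in\operatorname{spt}\nu_\star$ *flat* if, near $x_0$, this support is a line, $\zeta_\star$ is a constant multiple $\mathfrak v$ of length on the line, and $V(Q_\varepsilon,M_\varepsilon)\to0$ locally uniformly off the line.

By (K1) and (K2), admissible sequences are tame in $\Omega'$, and almost every point of $\mathfrak S_\star$ is flat.

On a compact disc or square, choose unit eigenvectors $\mathbf n_\varepsilon$ for the positive eigenvalue of $Q_\varepsilon$ that are smooth and converge uniformly.

**Theorem 3.** Let $\kappa\ge1$. Near a flat point of a tame sequence, $\nu_\star=2\zeta_\star$ and $\mathfrak v=N\sigma_\beta$ for an integer $N$. This integer is odd exactly when $M_\varepsilon\cdot\mathbf n_\varepsilon$ has, for small $\varepsilon$, opposite signs at fixed points on the two sides of the line.

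Following [CMSW], we express $M_\varepsilon$ in the eigenframe:
$$U_\varepsilon(x/\delta)=a^{-1}\big(M_\varepsilon\cdot\mathbf n_\varepsilon,\;M_\varepsilon\cdot\mathbf n_\varepsilon^\perp\big)(x).$$

**Lemma 4.** For any $\beta>0$ and any tame sequence, the following hold for $x=\delta y$ in compact sets.

(a) The maps $U_\varepsilon$ are bounded in $C^2$. The error $g_\varepsilon=\Delta U_\varepsilon-\nabla W(U_\varepsilon)$ tends to zero uniformly, and $\int|g_\varepsilon|^2dy=O(1)$.

(b) Both $\zeta_\varepsilon-\frac\Lambda\delta W(U_\varepsilon)(x/\delta)$ and $\nu_\varepsilon-\frac\Lambda\delta e(U_\varepsilon)(x/\delta)$ tend to zero in $L^1(dx)$.

(c) There are smooth, symmetric, divergence-free tensors $\hat T_\varepsilon$ with $\delta\int|\hat T_\varepsilon-T(U_\varepsilon)|\,dy\to0$.

*Proof.* Write $\rho=|Q_\varepsilon|$. In the variable $y$, interior estimates for (1) bound all derivatives of both fields. Since $Q_\varepsilon$ converges uniformly to a continuous map, interpolation gives $\nabla_yQ_\varepsilon\to0$ uniformly.

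The first equation in (1) gives $|\Delta_yQ_\varepsilon|\le C(|\rho-1|+\varepsilon)$. The eigenframe is locally a smooth function of $Q_\varepsilon$, so the second equation gives
$$|g_\varepsilon|\le C(|\nabla_yQ_\varepsilon|+|\rho-1|+\varepsilon).$$
This proves (a).

Completing the square yields
$$V=\tfrac14(|M|^2-1-\gamma\rho)^2+\gamma\rho\,(M\cdot\mathbf n^\perp)^2.\tag{3}$$
For $\rho=1$ this equals $\frac{\varepsilon\Lambda}{\delta}W(U)$. In general the difference is $O(|\rho-1|\sqrt V+|\rho-1|^2)$, whose integral in $x$ is $O(\varepsilon^{3/2})$. Also
$$\Big|\varepsilon\,\partial_{x_i}M_\varepsilon\cdot\partial_{x_j}M_\varepsilon-\tfrac\Lambda\delta\,\partial_iU_\varepsilon\cdot\partial_jU_\varepsilon\Big|\le C\varepsilon\big(|\nabla_xM_\varepsilon||\nabla_xQ_\varepsilon|+|\nabla_xQ_\varepsilon|^2\big),$$
and the right side tends to zero in $L^1(dx)$. This proves (b).

The stress tensor of $\mathcal F_\varepsilon$ and the stress tensor of the harmonic map $Q_\star$ are both divergence free. Let $\hat T_\varepsilon(y)$ be $\delta/\Lambda$ times their difference at $\delta y$. The preceding estimates and the $H^1$ convergence of $Q_\varepsilon$ give (c). ∎

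## 3. A Liouville theorem

In Sections 3–6 we assume $\kappa\ge1$. Let $\mathcal X$ be the set of bounded entire solutions of (2) other than the constants $\pm p$.

Since $D^2W(\pm p)=\operatorname{diag}(4,\kappa^2)$, we can fix $\eta_0\in(0,\frac12)$ such that
$$(U\mp p)\cdot\nabla W(U)\ge\big(\tfrac9{10}\big)^2|U\mp p|^2\qquad\text{when }|U\mp p|\le\eta_0.\tag{4}$$
For $U\in\mathcal X$, let $\Sigma=\{y: d(U(y))\ge\eta_0\}$.

**Lemma 5.** Every $U\in\mathcal X$ has the following properties, with constants depending only on $\kappa$.

(a) $|U|<1$, and $\nabla U$, $\nabla^2U$ are bounded.

(b) $e(y)\le C\int_{B_1(y)}W(U)$.

(c) $\Sigma\neq\emptyset$, and $d(U(y))+|\nabla U(y)|\le C\exp(-\frac45\operatorname{dist}(y,\Sigma))$.

(d) $\int_{B_R(y)}e\ge c_0R$ for $y\in\Sigma$ and $R\ge R_0$, where $c_0>0$.

*Proof.* (a) The function $\psi=1-|U|^2$ satisfies
$$\Delta\psi=4|U|^2\psi-2|\nabla U|^2-2\kappa^2v^2.$$
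Translating along a minimising sequence for $\psi$ and passing to the limit shows that $\inf\psi\ge0$. If $\psi$ vanished somewhere, the strong maximum principle would give $\psi\equiv0$, and $U$ would be a well. The derivative bounds are interior estimates.

(b) By the Lipschitz bound, either the integral is bounded below, or $U$ stays close to one well on $B_{1/2}(y)$. In the second case $|\Delta U|\le Cd(U)$ and $W\ge c\,d(U)^2$ there, and linear interior estimates apply.

(c) On a ball disjoint from $\Sigma$, (4) gives $\Delta d(U)\ge(\frac9{10})^2d(U)$ weakly. Compare with the radial solution of the corresponding equation, and then use interior gradient estimates. If $\Sigma$ were empty, this would give $d(U)\equiv0$.

(d) Bethuel's clearing-out theorem [B, Theorem 1.11] applies to coercive potentials with finitely many nondegenerate wells. After scaling, it says that if $R$ is large and $R^{-1}\int_{B_R(y)}e$ is below a fixed constant, then
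$$d(U(y))\le C\Big(R^{-1}\int_{B_R(y)}e\Big)^{1/6}.$$
This implies (d). ∎

By (a), we may use smooth polar coordinates centred at the well $p$:
$$U=(1-r\cos\theta,\;r\sin\theta),\qquad r>0,\quad|\theta|<\pi/2 .$$
For a unit vector $n$, define two vector fields and a weight:
$$A=\nabla r+(1-|U|^2)\,n,\qquad B=r\nabla\theta-v\,n,\qquad w=\exp(2y\cdot n)\,r^2(1+\cos\theta)^2 .$$

The next identity is the source of the threshold.

**Lemma 6.** For $U\in\mathcal X$,
$$\operatorname{div}(wA)=\frac wr\Big(2|A|^2-2\tan\tfrac\theta2\,A\cdot B+|B|^2+(\kappa^2-1)v^2\Big).\tag{5}$$
In particular, $\operatorname{div}(wA)\ge\frac wr\big(|A|^2+(|A|-|B|)^2\big)$.

*Proof.* We have $\psi=1-|U|^2=2r\cos\theta-r^2$. Its partial derivatives are $\psi_r=2\cos\theta-2r$ and $\psi_\theta=-2v$. The radial component of (2) is
$$\Delta r=r|\nabla\theta|^2+\psi\psi_r+\kappa^2v^2/r .$$
Hence
$$\operatorname{div}A=\Delta r+\psi_r\,n\cdot\nabla r-2v\,n\cdot\nabla\theta=\frac{|B|^2+(\kappa^2-1)v^2}{r}+\psi_r\,n\cdot A .$$
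Using $\tan\frac\theta2\,\sin\theta=1-\cos\theta$, we also get
$$\nabla\log w=2n+\frac{2\nabla r}{r}-2\tan\tfrac\theta2\,\nabla\theta=\frac2r\big(A-\tan\tfrac\theta2\,B\big)-\psi_r\,n .$$
In $\operatorname{div}A+A\cdot\nabla\log w$ the terms containing $\psi_r$ cancel, which proves (5). The inequality follows from $|\tan\frac\theta2|\le1$ and $\kappa\ge1$. ∎

Now let $n_2>0$, and suppose that
$$y\cdot n\le o(|y|)\qquad\text{for }y\in\Sigma,\ |y|\to\infty.\tag{6}$$
On any vertical strip $\{|t|\le R\}$ we then have $\operatorname{dist}(y,\Sigma)\ge(1-o(1))\,y\cdot n$ as $s\to+\infty$. By Lemma 5(c), $U$ tends to a well $p_+$ as $s\to+\infty$, and
$$|U-p_+|+|\nabla U|\le C_R\exp(-\tfrac34\,y\cdot n)\qquad\text{for }|t|\le R,\ s\ge0.\tag{7}$$
Since $\frac94>2$, the function
$$J(t)=\int_{\mathbb R}\exp(2y\cdot n)\,|U-p_+|^3\,ds$$
is finite, positive and continuous.

**Proposition 7.** Let $U\in\mathcal X$ satisfy (6). If $\int_0^\infty dt/J=\int_{-\infty}^0dt/J=\infty$, then $U$ is a wall.

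*Proof.* Replacing $u$ by $-u$ if necessary, assume $p_+=p$. Put
$$I(t)=\int_{\mathbb R} wA_1\,ds,\qquad D(t)=\int_{\mathbb R}\operatorname{div}(wA)\,ds\ge0 .$$
On vertical strips $wA$ decays exponentially: at the top by (7), and at the bottom because of the weight. The divergence theorem therefore shows that $I$ is locally absolutely continuous, with $I'=D$. By Cauchy–Schwarz and Lemma 6,
$$I^2\le\int wr\,ds\int\frac wr|A|^2ds\le4JI'.$$

If $I(t_0)>0$, then $(-1/I)'\ge1/(4J)$ on $[t_0,\infty)$. This gives $\int_{t_0}^\infty dt/J\le4/I(t_0)$, a contradiction. The same argument on $(-\infty,t_0]$ excludes $I(t_0)<0$. Thus $I\equiv0$, and Lemma 6 gives $A=B=0$.

The equation $B=0$ reads $\nabla\theta=\sin\theta\,n$. Every nonzero solution of $\theta'=\sin\theta$ leaves $(-\frac\pi2,\frac\pi2)$, so $\theta\equiv0$. Then $v=0$, and $A=0$ reads $\nabla u=(1-u^2)n$. ∎

In particular, if $U$ tends to a well as $s\to+\infty$, uniformly in $t$, then $J$ is bounded for $n=(0,1)$, and $U$ is a wall. This is a vectorial analogue of the planar half-space theorem in [HLSWW]. The Bloch walls of Section 7 show that it is false for $\kappa<1$.

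## 4. Typical blow-up limits are walls

Let $\mathcal X_f\subset\mathcal X$ consist of the solutions with finite energy on every vertical strip $\{|t|\le R\}$. For such $U$, Lemma 5(b) shows that $\sup_{|t|\le R}e(t,s)$ is integrable in $s$ and tends to zero as $|s|\to\infty$.

Since $\operatorname{div}T=0$, the numbers
$$H=-\int_{\mathbb R} T_{11}(t,s)\,ds,\qquad G=-\int_{\mathbb R} T_{12}(t,s)\,ds$$
do not depend on $t$. These are the Hamiltonian identities of [G].

Let $E(t)=\int_{\mathbb R} e(t,s)\,ds$. Since $e>0$, the measure $e(t,s)\,ds$ has a unique median $m(t)$. For $K>0$ put
$$F_K(t)=\int_{|s-m(t)|>K}e(t,s)\,ds+E(t)\mathbf 1_{\{E(t)>K\}} .$$

**Lemma 8.** Let $U\in\mathcal X_f$ satisfy
$$\lim_{K\to\infty}\limsup_{R\to\infty}\frac1R\int_{-R}^RF_K(t)\,dt=0.\tag{8}$$
Then $H\ne0$. Moreover, with $\alpha=G/H$, we have $|s-\alpha t|=o(|y|)$ on $\Sigma$ as $|y|\to\infty$.

*Proof.* Put $b_R(t)=\int\min\{1,|s-m(t)|/R\}\,e\,ds$. We have $E\le K+F_K$ and $b_R\le KE/R+F_K$. So (8) gives
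$$\int_{-2R}^{2R}b_R\,dt=o(R).\tag{9}$$
It also gives, for functions $0\le\omega_R\le1$ supported in $[-2R,2R]$,
$$\int\omega_R\,dt=o(R)\quad\Longrightarrow\quad\int\omega_RE\,dt=o(R).\tag{10}$$
For a bounded Lipschitz function $\varphi$, and uniformly in $c\in\mathbb R$,
$$\int\varphi\Big(\frac{s-c}R\Big)(T_{11},T_{12},e)\,ds=\varphi\Big(\frac{m(t)-c}R\Big)\big(-H,-G,E(t)\big)+O(b_R(t)).\tag{11}$$

*Step 1: $H\neq0$.* Suppose $H=0$. Take $\varphi=\arctan$, and a cutoff $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Testing $\operatorname{div}T=0$ with $\chi(t/R)\varphi(s/R)$ gives
$$\iint\chi\varphi'T_{12}=-\iint\chi'\varphi\,T_{11},\qquad\iint\chi\varphi'T_{22}=-\iint\chi'\varphi\,T_{12},$$
where $\chi,\chi'$ are evaluated at $t/R$ and $\varphi,\varphi'$ at $s/R$.

If $G\ne0$, the first identity, (9) and (11) give $\int\chi(t/R)\varphi'(m(t)/R)\,dt=o(R)$. By (10) and (11), $\iint\chi\varphi'e=o(R)$.

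If $G=0$, the second identity gives $\iint\chi\varphi'T_{22}=o(R)$, while (11) gives $\iint\chi\varphi'T_{11}=o(R)$. Taking the trace, $\iint\chi\varphi'W=o(R)$.

In both cases $\int_{B_R}W=o(R)$. This contradicts Lemma 5(b) and (d).

*Step 2: flatness.* Take $\varphi(z)=z^2/(1+z^2)$ and set
$$P_R(t)=\int\varphi\Big(\frac{s-\alpha t}R\Big)T_{11}\,ds.$$
Since $G-\alpha H=0$, the equation $\operatorname{div}T=0$ and (11) give
$$P_R'(t)=\frac1R\int\varphi'\Big(\frac{s-\alpha t}R\Big)(T_{12}-\alpha T_{11})\,ds=O(b_R(t)/R).$$
By dominated convergence $P_R(0)\to0$. Hence $P_R\to0$ uniformly on $[-2R,2R]$, by (9).

Since $H\ne0$, (11) now gives $\int_{-2R}^{2R}\varphi\big((m(t)-\alpha t)/R\big)\,dt=o(R)$. By (10) and (11),
$$\iint_{|t|<2R}\varphi\Big(\frac{s-\alpha t}R\Big)e=o(R).$$
A point of $\Sigma$ with $|y|=R$ and $|s-\alpha t|\ge\eta R$ would make this integral at least $c(\eta,\alpha)R$, by Lemma 5(d). So for each $\eta>0$ there are no such points when $R$ is large. ∎

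We next show that (8) and the hypothesis of Proposition 7 hold almost surely for suitable measures on solutions. Describing a singular limit by a measure on its blow-ups, and then applying the ergodic theorem, is an idea used by Sandier and Serfaty [SS].

Write $\tau_zU=U(\cdot+z)$. We use the $C^1_{\rm loc}$ topology, and a subscript $U$ indicates dependence on the solution. Condition (12) below is a form of Mecke's identity for Palm measures [Me].

**Proposition 9.** Let $\mathbb P$ be a finite Borel measure on $\mathcal X_f$. Suppose that, for all $z\in\mathbb R^2$ and all Borel $F\ge0$,
$$\int F(\tau_zU)\,e_U(z)\,d\mathbb P=\int F(U)\,e_U(-z)\,d\mathbb P.\tag{12}$$
Then $\mathbb P$-almost every $U$ is a wall.

*Proof.* *Step 1: an invariant measure.* Set $\phi_tU=\tau_{(t,m_U(t))}U$. These maps are jointly Borel, satisfy $\phi_t\phi_{t'}=\phi_{t+t'}$, and form a flow on $\mathcal X_0=\{U\in\mathcal X_f:m_U(0)=0\}$. Let $\mathfrak m$ be the image under $\phi_0$ of the measure $E_U(0)^{-1}d\mathbb P$.

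Given a Borel function $f\ge0$ on $\mathcal X_0$, apply (12) with $z=(t,s)$ and
$$F(U)=\frac{f(\phi_0U)}{E_U(0)E_U(-t)}.$$
Integrating in $s$ gives
$$\int\frac{f(\phi_tU)}{E_U(0)}\,d\mathbb P=\int\frac{f(\phi_0U)}{E_U(0)}\,d\mathbb P .$$
Thus $\mathfrak m$ is invariant under the flow.

By Lemma 5(d), $\liminf_{R\to\infty}\frac1{2R}\int_{-R}^RE_U\,dt\ge c_0/2$ for every $U$. Fatou's lemma and invariance give
$$\tfrac{c_0}2\,\mathfrak m(\mathcal X_0)\le\int E_U(0)\,d\mathfrak m=\mathbb P(\mathcal X_f).$$
So $\mathfrak m$ is finite.

*Step 2: almost sure flatness.* The functions $U\mapsto F_{K,U}(0)$ decrease to zero as $K\to\infty$, and are dominated by $2E_U(0)\in L^1(\mathfrak m)$. By Birkhoff's theorem their time averages exist almost everywhere and have the same integrals. These averages decrease in $K$, so they tend to zero almost everywhere. This is (8).

Lemma 8 therefore applies on a flow-invariant set of full measure. On this set, (6) holds with $n=(-\alpha,1)/\sqrt{1+\alpha^2}$. Also, $e$ decays exponentially at both ends of each vertical strip.

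*Step 3: recurrence.* On this set we may define the centre of stress
$$c(t)=-\frac1H\int sT_{11}(t,s)\,ds.$$
The equation $\operatorname{div}T=0$ gives $c'(t)=G/H=\alpha$. Define
$$\mathcal J(U)=\int\exp\big(2n_2(s-c(0))\big)\,|U(0,s)-p_+|^3\,ds\in(0,\infty).$$
This Borel function is unchanged by vertical translations of $U$. Since $n_1+\alpha n_2=0$,
$$\mathcal J(\phi_tU)=\exp(-2n_2c(0))\,J(t).$$

On a finite measure space, the time averages of a strictly positive bounded function are positive almost everywhere, in both time directions. Apply this to $\min\{1,1/\mathcal J\}$. We obtain $\int_0^\infty dt/J=\int_{-\infty}^0dt/J=\infty$ almost surely, and Proposition 7 completes the proof. ∎

## 5. Counting the walls

Let $L=L_k\to\infty$, and let $U_k$ be bounded in $C^2(\mathbb R^2;\mathbb R^2)$. Write $e_k=e(U_k)$ and $d_k=d(U_k)$. Define
$$E_k(t)=\int_{-L}^Le_k\,ds,\qquad Z_k(t)=\int_{-L}^L2W(U_k)\,ds,\qquad H_k(t)=-\int_{-L}^LT_{11}(U_k)\,ds.$$
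The average over $t\in(-L,L)$ is denoted by $\langle\cdot\rangle$. Convergence in mean and in measure refer to normalised length on this interval.

**Proposition 10.** Assume the following on $(-2L,2L)^2$.

(a) The error $g_k=\Delta U_k-\nabla W(U_k)$ tends to zero uniformly, and $\int|g_k|^2=o(L)$.

(b) $\int e_k=O(L)$. For each $\eta>0$, on $\{|s|\ge\eta L\}$ we have $e_k\to0$ uniformly and $\int e_k=o(L)$.

(c) There are smooth, symmetric, divergence-free tensors $\hat T_k$ with $\int|\hat T_k-T(U_k)|=o(L)$.

(d) The functions $Z_k(L\,\cdot)$ converge to a constant $h$ as measures on $[-1,1]$.

Then $h=N\sigma$ for an integer $N\ge0$, and $E_k\to h$ in mean. For large $k$, the sign of $u_k(t,L)u_k(t,-L)$ is $(-1)^N$.

*Proof.* We may pass to subsequences freely. By (b), we may assume that the sign of $u_k(t,L)u_k(t,-L)$ is a constant $\varsigma$. Let $S=(-L,L)^2$.

*Step 1: $H_k\to h$ in mean.* Take $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ near $0$. The function $-\int\chi(s/L)\hat T_{11}\,ds$ has derivative $-L^{-1}\int\chi'(s/L)\hat T_{12}\,ds$. By (b) and (c), its oscillation on $(-L,L)$ tends to zero, and it differs from $H_k$ by $o(1)$ in mean. So $H_k$ is asymptotically constant in mean.

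Next, test $\partial_1\hat T_{12}+\partial_2\hat T_{22}=0$ with $\xi(t/L)\,s\,\chi(s/L)$, where $\xi\in C_c^\infty(-1,1)$. By (b) and (c),
$$\int_S\xi(t/L)\,T_{22}(U_k)=o(L).$$
Since $Z_k-H_k=-\int_{-L}^L T_{22}(U_k)\,ds$, assumption (d) identifies the constant as $h$.

*Step 2: little energy lies near the wells.* Put
$$\omega(\eta)=\limsup_k\frac1{2L}\int_{S\cap\{d_k\le\eta\}}e_k.$$
We claim that $\omega(\eta)\to0$ as $\eta\to0$.

Let $2\eta\le\eta_0$, and let $\pi$ be the projection onto the nearer well. Let $0\le\xi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Test the equation for $U_k$ on $S$ with $\xi(d_k/\eta)(U_k-\pi(U_k))$. The boundary term is $O(\eta L)$. By (4) and Young's inequality,
$$\int_{S\cap\{d_k\le\eta\}}e_k\le C\int_{S\cap\{\eta<d_k\le2\eta\}}e_k+C\eta L+o(L).$$
Hence $\omega(\eta)\le\frac C{C+1}\omega(2\eta)+\eta$. Letting $\eta\to0$ proves the claim.

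*Step 3: the measure on blow-ups.* Let $\mathcal Y$ be a closed ball of $W^{2,\infty}(\mathbb R^2;\mathbb R^2)$, centred at zero, containing all $U_k$ and all walls. It is compact and metrisable in $C^1_{\rm loc}$. The set $\mathcal W$ of walls and wells is closed in $\mathcal Y$ and invariant under translations.

Define measures on $\mathcal Y$ by
$$\int F\,d\mathbb P_k=\frac1{2L}\int_SF(\tau_yU_k)\,e_k(y)\,dy,$$
and let $\mathbb P$ be a weak limit. By (a), $\mathbb P$ is supported on solutions of (2).

For continuous $F$, a change of variables shows that the two sides of (12) for $\mathbb P_k$ differ by at most $CL^{-1}\int_{S\triangle(S+z)}e_k$. This tends to zero: the set has area $O(L)$, and $e_k$ is bounded and tends to zero uniformly on $\{|s|\ge\eta L\}$.

Thus $\mathbb P$ satisfies (12) for continuous $F$, and hence for Borel $F\ge0$. Since $\mathcal X_f$ is translation invariant, Proposition 9 gives
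$$\mathbb P(\mathcal X_f\setminus\mathcal W)=0.\tag{13}$$

*Step 4: most slices cross only walls.* A wall with normal $n$ and $c=|n_2|>0$ has slice integrals $(E,Z,H)=\sigma(1/c,1/c,c)$. Consider the closed set
$$\mathcal C=\Big\{\sigma\sum_{i=1}^N\big(1/c_i,\,1/c_i,\,c_i\big):\ N\ge0,\ (-1)^N=\varsigma,\ 0<c_i\le1\Big\}.$$
We claim that
$$\operatorname{dist}\big((E_k,Z_k,H_k),\mathcal C\big)\to0\quad\text{in measure}.\tag{14}$$
Suppose instead that this distance is at least $\epsilon_0>0$ on sets $\mathcal B_k$ of relative measure at least $\epsilon_0$.

Let $\mathcal G_k$ be the set of $t\in(-L,L)$ such that $\int_{t-R}^{t+R}E_k\le2KR$ for all $0<R\le L$. By the maximal inequality, we can fix $K$ so that $\mathcal G_k$ has relative measure at least $1-\epsilon_0/4$.

Define $\mathbb P_k'$ as $\mathbb P_k$, but integrating only over $\mathcal G_k\times(-L,L)$. Any weak limit $\mathbb P'$ satisfies $\mathbb P'\le\mathbb P$. A limit of translates centred in this set is either a well, or has centres with $s=o(L)$ and belongs to $\mathcal X_f$. By (13), $\mathbb P'$ is concentrated on $\mathcal W$. Consequently
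$$\int\operatorname{dist}(U,\mathcal W)\,d\mathbb P_k'\to0.\tag{15}$$

By Step 2, choose $\eta_j\to0$ with $\omega(\eta_j)<4^{-j}\epsilon_0/4$, and let $j_k\to\infty$ slowly enough. By Chebyshev's inequality, outside a set of $t$ of relative measure at most $\epsilon_0/4$,
$$\int_{-L}^L\mathbf 1_{\{d_k\le\eta_j\}}\,e_k(t,s)\,ds\le2^{-j}\qquad\text{for }1\le j\le j_k .$$
Using (15), we can therefore choose $t_k\in\mathcal B_k\cap\mathcal G_k$ such that
$$E_k(t_k)\le K,\qquad\int_{-L}^L\operatorname{dist}(\tau_{(t_k,s)}U_k,\mathcal W)\,e_k(t_k,s)\,ds\to0,\tag{16}$$
$$\lim_{\eta\to0}\limsup_k\int_{-L}^L\mathbf 1_{\{d_k\le\eta\}}\,e_k(t_k,s)\,ds=0.\tag{17}$$

Consider a subsequential limit of $\tau_{(t_k,s_k)}U_k$, with $|s_k|\le L$, which is not a well. Then $s_k=o(L)$ by (b), and the limit has positive energy density by Lemma 5(a). By (16), it is a wall with $n_2\ne0$. It carries slice energy at least $\sigma$.

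Extract such limits one after another, with centres $s_k^i$ whose mutual distances tend to infinity. The process stops after $N\le K/\sigma$ steps. By maximality,
$$\lim_{R\to\infty}\limsup_k\ \sup\big\{d_k(t_k,s):|s|\le L,\ |s-s_k^i|\ge R\text{ for all }i\big\}=0 .$$
By (17), the energy away from the centres is negligible. Each wall reverses the sign of $u_k$, so $(-1)^N=\varsigma$. Hence $(E_k,Z_k,H_k)(t_k)$ converges to a point of $\mathcal C$. This contradicts $t_k\in\mathcal B_k$ and proves (14).

*Step 5: conclusion.* On $\mathcal C$ we have $E=Z\ge H$. By Step 1 and (14), $(h-Z_k)_+\to0$ in measure. It is bounded, so it also tends to zero in mean. Since $\langle Z_k\rangle\to h$, it follows that $Z_k\to h$ in mean.

By (14) again, $E_k\to h$ in measure and $(h,h,h)\in\mathcal C$. The equality $\sum1/c_i=\sum c_i$ forces every $c_i$ to be $1$. So $h=N\sigma$ with $(-1)^N=\varsigma$.

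Finally, $e_k\le C_\eta W(U_k)$ on $\{d_k>\eta\}$. Step 2 and the convergence of $Z_k$ in mean show that $E_k$ is uniformly integrable. Therefore $E_k\to h$ in mean. ∎

## 6. Proofs of Theorems 3 and 1

*Proof of Theorem 3.* System (1) is invariant under rigid motions of the variable $x$. So we may assume that the flat point is $0$ and the line is $\{x_2=0\}$.

Fix $\varrho>0$ so that flatness holds in a neighbourhood of $[-3\varrho,3\varrho]^2$, and set $L=\varrho/\delta$. Extend $U_\varepsilon$ from $(-2L,2L)^2$ to the plane with a uniform $C^2$ bound, using a cutoff.

Lemma 4 and flatness give the hypotheses of Proposition 10, with $h=2\mathfrak v/\Lambda$. For the uniform convergence in (b), note that $W(U_\varepsilon)\to0$ uniformly there, so $\nabla U_\varepsilon\to0$ by interpolation.

We obtain $\mathfrak v=N\Lambda\sigma/2=N\sigma_\beta$, together with the parity statement. The convergence $E_k\to h$ in mean shows that $\nu_\star$ has constant density $\Lambda h=2\mathfrak v$ on the line. ∎

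*Proof of Theorem 1.* Part 1 follows from Theorem 3 and (K2). So does part 2, because $\nu_\star\le C\zeta_\star$ does not charge the set of non-flat points.

For part 3, take $x_0=0$ and $\mathbb V=\mathbb V_\star/\sigma_\beta$. Near $0$, this is an integer rectifiable varifold with $\delta\mathbb V(X)=z\cdot X(0)$ for some vector $z$. When $z=0$, the required structure goes back to Allard and Almgren [AA]. We give an argument that covers every $z$.

Adding the ray $\mathbb R_+z$ with density $|z|$ gives a stationary varifold $\mathbb V'$. Let $\mathbf t$ be its unit tangent. The tensor $\mathbf t\otimes\mathbf t\,\|\mathbb V'\|$ is divergence free, so $\mathbf t^\perp\otimes\mathbf t^\perp\|\mathbb V'\|$ is the Hessian of a convex function. A convex function has a unique 1-homogeneous blow-up at each point. Hence $\mathbb V$ has a unique tangent cone at $0$.

By Allard's integral compactness theorem [S], this cone is a finite sum of rays with integer multiplicities. By the monotonicity formula, the support of $\mathbb V$ near $0$ lies in thin disjoint sectors around these rays.

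Consider one sector, around the positive $x_1$-axis, and let its ray have multiplicity $N$. For almost every small $x_1>0$, the vertical slice consists of finitely many points $(x_1,h_i)$, with multiplicities $N_i$ and tangent angles $\alpha_i\in(-\frac\pi2,\frac\pi2)$.

Testing stationarity with $(\xi(x_1),0)$ shows that $\sum N_i\cos\alpha_i$ is constant. Blowing up shows that the constant is $N$. Thus the integer $\sum N_i$ is at least $N$. On the other hand, the mass over $0<x_1<r$ is $Nr+o(r)$. Therefore $\sum N_i=N$, and all $\alpha_i=0$, on a set of $x_1$ having density one at $0^+$.

Testing with $(0,x_2\xi(x_1))$ shows that the derivative of $q(x_1)=\sum N_ih_i\sin\alpha_i$ is the projection of $\sin^2\alpha\,\|\mathbb V\|$ onto the $x_1$-axis. So $q$ is nondecreasing. It vanishes on the set just found, and hence on an interval $(0,r_1)$.

Over this interval all tangents are therefore horizontal, and stationarity gives $\partial_1\|\mathbb V\|=0$. Since the support lies in a sector with vertex $0$, it is the axis, with multiplicity $N$.

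Thus $\mathbb V_\star$ is locally a finite sum of segments. Its first variation is $-\sigma_\beta\sum N_i\mathbf e_i\cdot X(0)$, and comparison with (K3) finishes the proof. ∎

## 7. Below the threshold: proof of Theorem 2

Let $0<\kappa<1$. The classical Bloch wall
$$U_B(s)=\big(\tanh\kappa s,\ \sqrt{1-\kappa^2}\,\operatorname{sech}\kappa s\big)$$
solves (2) and has energy $\sigma_B=2\kappa-\frac23\kappa^3=\lambda_\beta\sigma<\sigma$.

Its minimality is known [WB], and we recall a calibration. Write $U=(\kappa+R\cos\vartheta,R\sin\vartheta)$ and set
$$\Phi(U)=\tfrac13R^3+\kappa R^2\cos\vartheta+(\kappa^2-1)R .$$
Then $\Phi_R=|U|^2-1$ and $\Phi_\vartheta/R=-\kappa v$. Hence $\Phi$ is locally Lipschitz, and
$$|\nabla\Phi|^2=2W\ \text{ for }R\neq0,\qquad\Phi(p)-\Phi(-p)=\sigma_B.\tag{18}$$
So every connection between the wells has energy at least $\sigma_B$. For connections with $v=0$, the function $u-u^3/3$ gives the lower bound $\sigma$.

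We also use the decomposition $\varepsilon^{-2}f_\varepsilon=\varepsilon^{-1}V+P_\varepsilon(|Q|)$, where
$$P_\varepsilon(\rho)=\frac{(1-\rho^2)^2}{4\varepsilon^2}+\frac\beta{2\varepsilon}(1-\rho)(\sqrt2+\beta+\beta\rho)+\mathrm{const},\qquad\min_{\rho\ge0} P_\varepsilon=0 .$$
By Young's inequality, the constant is bounded and $P_\varepsilon(\rho)\ge(\rho-1)^2/(8\varepsilon^2)-C$. Thus $P_\varepsilon$ vanishes at some $s_\varepsilon=1+O(\varepsilon)$, and it is bounded between $1$ and $s_\varepsilon$. Put $Q_0=\operatorname{diag}(1,-1)/\sqrt2$.

### 7.1 The disc

Let $\Omega$ be the unit disc and $\Gamma$ its horizontal diameter. Minimise $\mathcal F_\varepsilon$ subject to $Q=Q_0$ on $\partial\Omega$, among fields for which $M_1,Q_{12}$ are odd in $x_2$ and $M_2,Q_{11}$ are even in $x_2$. This class is the fixed set of a linear involution preserving the functional and the boundary condition. Hence a minimiser solves (1), with the natural condition $\partial_\nu M=0$.

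As a competitor, take
$$Q=\rho_\varepsilon Q_0,\qquad M=(1+\gamma\rho_\varepsilon)^{1/2}U_B(x_2/\delta).$$
Here $\rho_\varepsilon$ passes linearly from $1$ on the boundary to $s_\varepsilon$ at distance $\sqrt\varepsilon$ from it, and is constant further inside. By (3), the minimal energies satisfy
$$\limsup_{\varepsilon\to0}\mathcal F_\varepsilon\le2\Lambda\sigma_B.\tag{19}$$

The minimisers are therefore admissible, and $\mu_\star=0$. The harmonic map $Q_\star$ belongs to $H^1(\Omega)$ and has constant trace. Its phase is then a harmonic function with constant trace, so $Q_\star=Q_0$.

By (K1), a subsequence of $\mathbf u_\varepsilon(x)=U_\varepsilon(x/\delta)$ converges almost everywhere to a map with values $\pm p$ that is odd in $x_2$. Apply (18) on the segments from $(x_1,-h)$ to $(x_1,h)$, use Fatou's lemma, and let $h\to0$ through generic values. It follows that any weak limit of
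$$\Lambda\sqrt{2W(\mathbf u_\varepsilon)}\,|\partial_2\mathbf u_\varepsilon|$$
is at least $\Lambda\sigma_B\mathcal H^1\llcorner\Gamma$. By Lemma 4(b), this limit is at most $\nu_\star$.

By (19), all three measures coincide. Hence
$$\delta|\partial_1\mathbf u_\varepsilon|^2+\Big(\sqrt\delta\,|\partial_2\mathbf u_\varepsilon|-\sqrt{2W(\mathbf u_\varepsilon)/\delta}\Big)^2\to0\quad\text{in }L^1_{\rm loc}.$$
It follows that $2\zeta_\star=\nu_\star=\Lambda\sigma_B\mathcal H^1\llcorner\Gamma$, that is, $\mathfrak v_\star=\lambda_\beta\sigma_\beta$.

For the second sequence, impose in addition $M_2=Q_{12}=0$. This is the fixed set of another symmetry. Repeating the argument with $(\tanh s,0)$ and $u-u^3/3$ in place of $U_B$ and $\Phi$ gives $\mathfrak v_\star=\sigma_\beta$. This proves part 1.

### 7.2 Periodic walls

Periodic layered solutions of autonomous Allen–Cahn systems are constructed in [AM, BLO]. Here we construct such solutions for the coupled system (1) and estimate their densities.

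For $\ell>1$, let
$$\mathcal E_\ell=\inf\Big\{\frac2\ell\int_{(0,\ell)\times(0,\infty)}e(U):\ u=0\text{ on }\{s=0\},\ v=0\text{ on }\{t=0\}\Big\}.$$
Multiplying the second component of $U_B$ by $\min\{t,1\}$ shows that $\mathcal E_\ell\le\sigma_B+C/\ell$. Fix $\ell$ so large that this bound is below $\sigma$.

*Construction.* Minimise $\mathcal F_\varepsilon$ on the cell $(0,\ell\delta)\times(0,1)$, with $M_1=Q_{12}=0$ on the bottom side and $M_2=Q_{12}=0$ on the left side. Across each side, reflect the components constrained there oddly and the others evenly. These reflections are symmetries of (1), so we obtain a smooth doubly periodic solution.

The maximum principle gives, with $\bar\rho=\max|Q_\varepsilon|$,
$$\max|M_\varepsilon|^2\le1+\gamma\bar\rho,\qquad\bar\rho(\bar\rho^2-1)\le\varepsilon\beta\max|M_\varepsilon|^2.$$
So the fields, and their derivatives in $y=x/\delta$, are uniformly bounded.

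By (3), the competitors $Q=s_\varepsilon Q_0$, $M=(1+\gamma s_\varepsilon)^{1/2}U(x/\delta)$ show that the cell energy is at most
$$\tfrac12\Lambda\ell\delta\,(\mathcal E_\ell+o(1)).\tag{20}$$

*The limit.* On the rescaled cell, (20) and Poincaré's inequality in $t$ give
$$\int\big(|\nabla_yQ_\varepsilon|^2+(|Q_\varepsilon|-1)^2+Q_{\varepsilon,12}^2\big)\,dy=O(\varepsilon),\qquad\int V\,dy=O(1).$$
By the Lipschitz bounds, a subsequence of $Q_\varepsilon$ converges uniformly to $Q_0$ or to $-Q_0$. In the second case, the condition $M_2=0$ on the left side would give $V\ge c>0$ on a strip of fixed width and height $1/\delta$. This is impossible, so $Q_\varepsilon\to Q_0$.

A subsequence of $M_\varepsilon(\delta y)/a$ converges locally smoothly to a solution $U$ of (2). This solution is periodic in $t$, is a competitor for $\mathcal E_\ell$, and satisfies $\partial_1U=0$ on $\{t=\ell\}$.

By Fatou's lemma and (20), $U$ attains $\mathcal E_\ell$ and no energy is lost in the limit. In particular, the contributions of $|\nabla Q_\varepsilon|^2$ and $P_\varepsilon$ to the energy per unit length tend to zero. So does the contribution of $\{s\ge R\}$, as $\varepsilon\to0$ and then $R\to\infty$. With the Lipschitz bounds, this also gives $V\to0$ locally uniformly in $\{0<|x_2|<1\}$.

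Thus the sequence is tame in $\{|x_2|<1\}$, and every point of the $x_1$-axis is flat. On this axis, $\nu_\star$ has density $\Lambda\mathcal E_\ell$.

The mean of $T_{22}(U)$ over a period is independent of $s$, and hence is zero. So the mean of $\int2W\,ds$ equals the constant $H=-\int T_{11}\,ds$. Therefore
$$2\mathfrak v_\star=\Lambda H,\qquad\mathcal E_\ell-H=\frac1\ell\int_0^\ell\!\!\int_{\mathbb R}|\partial_1U|^2\,ds\,dt .$$

*Strict inequalities.* If $\partial_1U\equiv0$, then $v\equiv0$ and $\mathcal E_\ell\ge\sigma$, a contradiction. Hence $H<\mathcal E_\ell$.

Evaluating $H$ at $t=\ell$ shows that it is the one-dimensional energy of $U(\ell,\cdot)$. This map connects the two wells, since $u$ is odd in $s$. So $H\ge\sigma_B$.

If equality held, $U(\ell,\cdot)$ would be a minimising connection, and hence a one-dimensional solution of (2). It would have the same Cauchy data as $U$ on $\{t=\ell\}$. Analyticity would then give $\partial_1U\equiv0$, which we have excluded. Therefore
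$$\sigma_B<H<\mathcal E_\ell\le\sigma_B+C/\ell .$$
This gives $\nu_\star\ne2\zeta_\star$. Letting $\ell\to\infty$ shows that the densities $\mathfrak v_\star=\Lambda H/2$ accumulate at $\lambda_\beta\sigma_\beta$ strictly from above. ∎
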